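# Eigenvalue spectra of multi-component neural networks with strong mean connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synaptic matrix of a network with several types of neurons is a random matrix plus a low-rank matrix of mean strengths. Wei argued that a balanced rank-one mean leaves the eigenvalue density unchanged, even when the random entries are correlated. We determine how far this is true. In the bulk it holds for every mean of rank $o(N)$, of any size, with no balance condition and no rotational invariance. At the boundary it fails. For orthogonally invariant ensembles, and every mean of bounded rank and polynomial size, we compute the mean density on the scale $N^{-1/2}$ around the outer circle. It leaves the error-function profile once a balanced mean has norm of order $N^{1/4}$. At the strength used by Rajan and Abbott, the mean multiplies the expected number of eigenvalues outside the disk by $1+\pi/2$.

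## 1. Introduction

The stability of a large recurrent network is governed by the eigenvalues of its synaptic matrix [1]. In the model of Rajan and Abbott [2], and in Wei's multi-component version [3], this matrix is
$$W=J\Lambda+M.\tag{1}$$
There are $m$ types of neurons, and type $i$ makes up a fixed fraction $f_i$ of the $N$ neurons. The diagonal matrix $\Lambda$ has a fixed entry $\sigma_i>0$ at each neuron of type $i$. All entries of $M$ in a column of type $i$ equal $\mu_i$. We write $\langle\sigma^a\rangle=\sum_i f_i\sigma_i^a$, and likewise for $\mu$. The network is *balanced* if $\langle\mu\rangle=0$. Wei draws the real matrix $J$ from
$$P(J)\propto\exp\big(-N\operatorname{tr}V(JJ^T)\big).\tag{2}$$
The main result of [3], obtained with planar diagrams, is that a balanced $M$ does not change the limiting density. The simulations there show extra eigenvalues outside the limiting disk when $M$ is large, which are treated as a finite-size effect.

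Low-rank means have since been studied on two scales. On the global scale, Tao and Vu [4] proved the circular law for iid matrices plus a mean of rank $o(N)$ and Frobenius norm $O(\sqrt N)$. Bordenave [5] allowed means of polynomial size. Invariant ensembles are the subject of the single ring theorem [6] and its deformations [7].

At a fixed distance from the spectrum, the outliers of bounded perturbations are described in [8, 9, 10]. Tao [8] also treated the Rajan–Abbott mean, whose norm is of order $\sqrt N$. He showed that $O(1)$ outliers lie at a fixed distance from the disk, at the zeros of a Gaussian Laurent series. Ahmadian, Fumarola and Miller [11] traced these outliers to small singular values of $z-M$ and studied them numerically.

Most eigenvalues outside the disk belong to neither scale. They lie in a boundary layer of width $N^{-1/2}$. Without a mean, this layer has an error-function profile for Gaussian and iid entries [12, 13]. Liu and Zhang [14] found how a bounded finite-rank perturbation changes the Ginibre boundary near one of its eigenvalues. To our knowledge the layer has not been computed for a mean of diverging norm, even for Gaussian $J$.

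Section 2 proves the statement of [3] for means of any size and of rank $o(N)$. Section 3 gives our main result, the density in the boundary layer, whose proof is in Appendix A. Section 4 contains remarks.

## 2. Mean strength and the bulk of the spectrum

In this section $M$ is any real matrix. We assume that $J$ has a positive $C^1$ density $P$ with
$$\mathbb E|\nabla\log P|^2\le KN^3,\qquad \mathbb E\operatorname{tr}JJ^T\le KN.\tag{3}$$
This holds for (2) when $V$ is a polynomial with positive leading coefficient, since $\nabla\log P=-2NV'(JJ^T)J$ and $\|J\|$ has bounded moments. It also holds for centred Gaussian entries with any covariance matrix between $1/(KN)$ and $K/N$.

**Theorem 1.** *Assume (3) and $K^{-1}\le\sigma_i\le K$. For every $M$ of rank $r\ge1$ and every $C^2$ function $F$ supported in $|z|\le K$,*
$$\mathbb E\Big|\sum_jF(\lambda_j(W))-\sum_jF(\lambda_j(J\Lambda))\Big|\le C_K\|\Delta F\|_{L^1}\;r\log\frac{eN}{r}.$$

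The bound does not involve the size of $M$. The range $r=o(N)$ is optimal, since a large multiple of a rank-$r$ projection removes $r$ eigenvalues from the disk. Also $\|\Delta F\|_{L^1}$ is scale invariant, so a mean of bounded rank is invisible on all scales above $\sqrt{\log N/N}$.

*Proof.* We use Hermitization and the negative second moment identity, as in [4]. Condition (3) is unchanged by orthogonal changes of the row and column bases. Let $T$ be a square submatrix of $J-B$, where $B$ is any complex matrix, and let $t_1\le t_2\le\cdots$ be its singular values. We claim that
$$\mathbb E\log(1+1/t_j)\le C\log(eN/j).\tag{4}$$

Each nonzero entry of $T^{-1}$ has the form $1/(J_{ab}-c)$, with $c$ determined by the other entries of $J$. The supremum of the conditional density of $J_{ab}$ has mean at most $\mathbb E|\partial_{ab}\log P|$. Hence
$$\mathbb P(\|T^{-1}\|>x)\le CN^{C}/x,\tag{5}$$
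which gives (4) for $j\le3$.

For $j\ge4$, delete $k=\lfloor j/2\rfloor$ rows of $T$ to obtain $T'$. The distance from a row $x-b$ of $T'$ to the span of the others is $d=|\Pi(x-b)|$. Here $\Pi$ is a complex orthogonal projection of rank at least $k+1$ that does not involve $x$. The vector field $\operatorname{Re}\Pi(x-b)/(d^2+\gamma)$ has divergence at least $(k-1)/(d^2+\gamma)$ and length at most $(d^2+\gamma)^{-1/2}$. Integrating by parts and letting $\gamma\to0$ gives the Hardy inequality
$$\mathbb E\,d^{-2}\le(k-1)^{-2}\,\mathbb E|\nabla_x\log P|^2.$$
The sum of $d^{-2}$ over the rows is $\operatorname{tr}(T'T'^*)^{-1}$. By interlacing, $\mathbb E\,t_j^{-2}\le KN^3/((j-k)(k-1)^2)$, and (4) follows.

Now choose bases in which $M\Lambda^{-1}=\operatorname{diag}(D,0)$, with $D$ of size $r$. Split $T=J-z\Lambda^{-1}$ into the corresponding blocks and put $Y=T_{11}-T_{12}T_{22}^{-1}T_{21}$. Then
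$$\frac{\det(W-z)}{\det(J\Lambda-z)}=\frac{\det(Y+D)}{\det Y}.$$
The function $\psi(X)=\log\det(1+|X|)$ is subadditive by Rotfel'd's inequality [15], and $\log|\det X|=\psi(X)-\psi(X^{-1})$. Therefore
$$\Big|\log\Big|\frac{\det(Y+D)}{\det Y}\Big|-\psi(D)\Big|\le2\psi(Y)+\psi(Y^{-1})+\psi((Y+D)^{-1}).$$
The two inverses are corners of $T^{-1}$ and $(T+M\Lambda^{-1})^{-1}$. By (4), their terms have mean at most $Cr\log(eN/r)$. So does $\psi(Y)$, by Horn's inequality for the singular values of a product [15], (4) for $T_{22}$, and the bound $\mathbb E\,s_j(T)^2\le CN/j$ on the $j$-th largest singular value. Finally, integrate against $\Delta F/2\pi$. The constant $\psi(D)$ drops out because $\int\Delta F=0$. ∎

## 3. Mean strength and the boundary of the spectrum

Since (2) is orthogonally invariant, we may condition on $J\Lambda$ and study
$$W=OA+M,$$
where $O$ is Haar distributed on $O(N)$ and $A$, $M$ are fixed real matrices. Put $H=A^TA$ and $\beta=N^{-1}\operatorname{tr}(H-1)^2$. For constants $r$ and $K$ we assume:

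- **(H1)** $\operatorname{rank}M\le r$, $\|A\|\le K$, $\|A^{-1}\|\le N^K$ and $\|M\|\le N^K$.
- **(H2)** $|N^{-1}\operatorname{tr}H-1|\le KN^{-2/3}$ and $\beta\ge1/K$.
- **(H3)** $|Aw|\ge|w|/K$ for all $w$ in the range of $M$.

The outer boundary is then the unit circle. Define
$$\epsilon=\sqrt{\beta/N},\qquad\tau(z)=\frac{|z|^2-1}{\epsilon},\qquad\mathcal M(z)=M(z-M)^{-1},\qquad\theta_i(z)=\frac{s_i(A\mathcal M(z))^2}{\sqrt{\beta N}},$$
where $s_1,\dots,s_r$ denote the $r$ largest singular values.

Let $\xi$ be a standard Gaussian and let $\mathcal E_1,\dots,\mathcal E_r$ be standard exponentials, all independent. Let $p_\theta$ be the density of $\xi+\sum_i\theta_i\mathcal E_i$, and put
$$q_\theta(\tau)=\int_0^\infty e^{-\tau a-a^2/2}\prod_{i=1}^r(1+a\theta_i)\,da,\qquad\varrho_\theta=p_\theta\,q_\theta.\tag{6}$$

**Theorem 2.** *Let $F(\tau,\phi)$ be bounded and uniformly continuous on $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, and zero for $\tau$ below some level. Uniformly in $A$ and $M$ satisfying (H1)–(H3),*
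$$\epsilon\,\mathbb E\sum_jF(\tau(\lambda_j),\arg\lambda_j)=\int_0^{2\pi}\frac{d\phi}{2\pi}\int F(\tau,\phi)\,\varrho_{\theta(e^{i\phi})}(\tau)\,d\tau+o(1).\tag{7}$$

At $\theta=0$ the profile is the familiar $\frac12\operatorname{erfc}(\tau/\sqrt2)$. In general, the integrand of $p_\theta q_\theta$ is the density $p_\theta$ tilted by $e^{-a\tau}$ and normalized. Hence
$$n_\theta(t):=\int_t^\infty\varrho_\theta=\int_0^\infty\mathbb P\Big(\xi-a+\sum_i\frac{\mathcal E_i}{a+1/\theta_i}>t\Big)\,da.\tag{8}$$
This formula extends continuously to $\theta\in[0,\infty]^r$ and is strictly increasing in each $\theta_i$. The expression inside the probability decreases in $a$ with slope at least one, so $\varrho_\theta\le1$.

We now return to the network. Let $V$ in (2) be a polynomial with nonnegative coefficients and $V'(0)>0$. This includes the Gaussian case and the potential $x+x^2$ simulated in [3]. Rescale $J$ so that $\mathbb EJ_{ab}^2=1/N$, and put
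$$R^2=\langle\sigma^2\rangle,\qquad\beta=\frac1N\mathbb E\operatorname{tr}(J^TJ)^2+\frac{\langle\sigma^4\rangle}{\langle\sigma^2\rangle^2}-2.$$
We assume that $\beta$ stays away from zero. This is automatic if $J$ is Gaussian or if two of the $\sigma_i$ differ.

**Corollary 3.** *For fixed $t$, and uniformly in $M$ of rank at most $r$ with $\|M\|\le N^K$, the eigenvalues of (1) satisfy*
$$\mathbb E\,\#\Big\{j:|\lambda_j|^2>R^2\big(1+t\sqrt{\beta/N}\big)\Big\}=\sqrt{\frac N\beta}\Big(\int_0^{2\pi}n_{\theta(\phi)}(t)\,\frac{d\phi}{2\pi}+o(1)\Big),$$
*where*
$$\theta_i(\phi)=\frac{s_i\big(\Lambda M(Re^{i\phi}-M)^{-1}\big)^2}{R^2\sqrt{\beta N}}.$$

*Proof.* The matrix $W/R$ has the law of $OA+M/R$, with $A=J\Lambda/R$ and $O$ independent of $J$. The density (2) is uniformly log-concave. Gaussian concentration [16, §4.4] therefore applies to the Schatten norms of $J$ of order $2$, $4$ and $\infty$. It also applies to the Haar matrix of right singular vectors of $J$. Together with (5), this shows that outside an event of probability $O(1/N)$:

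- (H1) holds and $N^{-1}\operatorname{tr}H=1+O(N^{-2/3})$;
- $N^{-1}\operatorname{tr}H^2=1+\beta+o(1)$, by the formula for the mixed fourth moment of two free matrices;
- $|Aw|=(1+o(1))|\Lambda w|/R$ uniformly on the range of $M$.

The exceptional event contributes $O(1)$ to the expected count. Apply Theorem 2 conditionally on $J$. The bound $\varrho_\theta\le1$ lets us pass to an indicator function, and the continuity of (8) absorbs the errors in $\theta$ and $\beta$. ∎

**The mean of [2, 3].** Here $M$ has rank one and trace $N\langle\mu\rangle$, so
$$\theta(\phi)=\frac{N^{3/2}\langle\mu^2\rangle}{\sqrt\beta\,\big|Re^{i\phi}-N\langle\mu\rangle\big|^2}.\tag{9}$$
For $r=1$ we have $p_\theta+\theta p_\theta'=p_0$ and $q_\theta=q_0-\theta q_0'$. Thus $\varrho_\theta=\varrho_0-\theta(p_\theta q_0)'$. For a balanced network $\theta$ does not depend on $\phi$, and we obtain
$$\mathbb E\,\#\{|\lambda_j|>R\}=\sqrt{\frac{N}{2\pi\beta}}\left(1+\frac\pi2\,e^{1/(2\theta^2)}\operatorname{erfc}\frac1{\sqrt2\,\theta}+o(1)\right).\tag{10}$$
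The bracket increases from $1$ to $1+\pi/2$. The transition takes place at $\mu\sim N^{-3/4}$, that is, at $\|M\|\sim N^{1/4}$.

Figure 3 of [3] compares the percentage of outliers for $\mu\sim1$, $N^{-1/2}$ and $N^{-1}$ with that for $M=0$. All four percentages tend to zero. By (10), the three ratios tend to $1+\pi/2$, $1+\pi/2$ and $1$.

Balance is what produces the effect. At the Rajan–Abbott strength $\langle\mu^2\rangle\sim1/N$, formula (9) shows that the effect disappears exactly when $|\langle\mu\rangle|\gg N^{-3/4}$.

**Higher rank.** When all $\theta_i$ are infinite, the condition in (8) is a quadratic inequality in $a$. Solving it gives
$$c_r:=n_\infty(0)=\tfrac12\,\mathbb E\sqrt{\xi^2+4(\mathcal E_1+\dots+\mathcal E_r)}.$$
By monotonicity, every mean in Corollary 3 leaves between $(c_0-o(1))\sqrt{N/\beta}$ and $(c_r+o(1))\sqrt{N/\beta}$ eigenvalues outside the disk on average. The upper value is attained when $M^2=0$ and $s_r(M)\gg N^{1/4}$. The tail of $\varrho_\infty$ is $r/\tau^2$ instead of Gaussian.

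As an example, let the mean strength from type $b$ to type $a$ be $\bar\mu_{ab}/\sqrt N$, and put $\mathsf F=(\bar\mu_{ab}f_b)$. A nilpotent Jordan block of $\mathsf F$ of size $k\ge2$ gives $\mathcal M$ one singular value of order $N^{(k-1)/2}$. All other singular values stay bounded. The expected number of outliers is therefore asymptotic to $c_{r_0}\sqrt{N/\beta}$, where $r_0=\operatorname{rank}\mathsf F-\operatorname{rank}\mathsf F^2$.

## 4. Discussion

Theorems 1 and 2 locate the scale on which the spectrum begins to depend on the mean. For bounded rank there is no dependence above $\sqrt{\log N/N}$. On the scale $N^{-1/2}$ the dependence can be of leading order, and it is given by (6). The correlations of $J$ enter the boundary layer of the network only through $\beta$.

As in [3], we do not impose the zero row-sum constraint of [2]. Under that constraint a balanced mean has no effect on any eigenvalue [2, 8].

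Theorem 2 concerns the mean density at the outer boundary. We have not treated higher correlations, fluctuations of the outlier count, or the inner boundary of an annulus. We expect (6) to hold for independent non-Gaussian entries as well, but our proof uses orthogonal invariance.

## Appendix A. Proof of Theorem 2

We count two-dimensional invariant subspaces with Edelman's partial Schur decomposition [17]. Dedieu and Shub [18] and Wei and Fyodorov [19] used related averages over the unitary group, and Osman [20] used the decomposition for local statistics of real matrices. The new points are a change of variables that absorbs $M$, and estimates that are uniform in its size.

Choose $\tau_0>0$ so that $F=0$ for $\tau\le1-\tau_0$. Put $\ell=\log^2N$ and call $\{-\tau_0\le\tau(z)\le\ell\}$ the *window*. Constants $c,C$ depend on $r,K,\tau_0$. We take $\operatorname{rank}M=r$, write $\mathcal U$ for the range of $M$, and put $B=z-M$.

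Both sides of (7) are continuous in $A$. We may therefore average $A$ with a smooth density over an arbitrarily small ball. Then $W$ has a continuous density and almost surely simple eigenvalues. The estimates below hold for each $A$ in the ball.

**Step 1. Second moments.** Let $O$ be Haar on $O(n)$. Changing signs of rows and columns shows that distinct minors of $O$ are uncorrelated. A $k\times k$ minor has second moment $\binom nk^{-1}$. Expand $\det(1-OA_1B_1^{-1})$ in minors and write $\binom nk^{-1}$ as a beta integral. This gives the orthogonal form of a formula of Fyodorov and Khoruzhenko [21]:
$$\mathbb E|\det(B_1-OA_1)|^2=(n+1)\int_0^\infty\frac{\det(B_1^*B_1+sA_1^*A_1)}{(1+s)^{n+2}}\,ds.\tag{A1}$$

Let $z$ lie in the window and put $\hat s=s/(1+s)$. From (H2) and $\log(1+x)\le x-cx^2$ on $(-1,C]$,
$$\frac{\det(|z|^2+sH)}{|z|^{2N}(1+s)^N}=\det\big(1+\hat s(|z|^{-2}H-1)\big)\le e^{C\sqrt N\hat s-cN\hat s^2}.\tag{A2}$$
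Suppose $B_1-z$ has bounded rank and norm at most $N^C$. If $Q$ is an $N\times(N-k)$ isometry with $k\in\{0,2\}$, then interlacing and (H1) give
$$\det Q^T(B_1^*B_1+sH)Q\le N^C(1+s)^{-k}\det(|z|^2+sH).\tag{A3}$$

It follows that $\mathbb E|\det(z-W)|^2\le N^C$ on $|z|=1$. By Jensen's formula, $\mathbb E\sum_j\log^+|\lambda_j|\le C\log N$. So the expected number of eigenvalues with $\tau>\ell$ is $O(\log N/(\epsilon\ell))=o(1/\epsilon)$.

We record two more bounds in the window. The first follows from (6) and the second from (H3):
$$c\ell^{-r-1}\prod_i(1+\theta_i)\le q_\theta(\tau)\le\frac C{1+\tau_+}\prod_i\Big(1+\frac{\theta_i}{1+\tau_+}\Big),\tag{A4}$$
$$\frac{|z|^{2N}}{|\det B|^2}=|\det(1+\mathcal M(z))|^2\le N^C\prod_i(1+\theta_i(z)).\tag{A5}$$

**Step 2. Invariant planes.** An invariant plane $\Pi$ with basis $X\in\mathbb R^{N\times2}$ satisfies $WX=XZ$, where $Z$ is a real $2\times2$ matrix with eigenvalues $z_1,z_2$. Write $W/\Pi$ for the quotient map and put $\operatorname{Res}(Z,T)=\det(z_1-T)\det(z_2-T)$. The partial Schur decomposition has Jacobian $|\operatorname{Res}(Z,W/\Pi)|$ [17]. So for any $\Phi\ge0$ depending only on $\{z_1,z_2\}$,
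$$\mathbb E\sum_\Pi\Phi=\frac1{\operatorname{vol}O(2)}\int_{X^TX=1}dX\int dZ\;\Phi\;\mathbb E\big[\delta(WX-XZ)\,|\operatorname{Res}(Z,W/\Pi)|\big].$$

Under $(X,Z)\mapsto(Xg,g^{-1}Zg)$ the integrand is multiplied by $|\det g|^{-N}$. Together with Lebesgue measure it thus defines a $GL_2$-invariant measure, and the condition $X^TX=1$ only selects a point on each orbit. Define $Y$ by
$$XZ-MX=YZ.$$
This substitution commutes with $GL_2$, and at fixed $Z$ we have $dX=|\det Z|^N|\operatorname{Res}(Z,M)|^{-1}dY$. We may therefore impose $Y^TY=1$ instead. The equation $WX=XZ$ becomes $OAX=YZ$.

Write $Z=\Omega\Sigma^{1/2}$ with $\Omega\in O(2)$ and $\Sigma>0$. Let $v_N$ be the volume of the set of orthonormal 2-frames, and let $d\Omega$ be Haar probability measure. Polar coordinates give
$$\mathbb E_O\,\delta(OAX-YZ)=4v_N^{-1}(\det\Sigma)^{-(N-3)/2}\delta(\Sigma-X^THX),$$
$$dZ=\tfrac14\operatorname{vol}O(2)\,(\det\Sigma)^{-1/2}\,d\Sigma\,d\Omega.$$
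With $Y$ a uniform 2-frame, we arrive at
$$\mathbb E\sum_\Pi\Phi=\int d\Omega\int d\Sigma\;\Phi\;\mathbb E_Y\big[\delta(\Sigma-X^THX)\,\mathcal W\big],\tag{A6}$$
$$\mathcal W=|\det Z|^2\,\frac{\mathbb E\big[\,|\operatorname{Res}(Z,W/\Pi)|\ \big|\ OAX=YZ\big]}{|\operatorname{Res}(Z,M)|}.$$
Because of the average over $A$, the delta functions are pulled back by submersions. They may be read as limits of approximate identities when we integrate over $Y$ first. From now on $z_1$ and $z_2$ lie in the window.

**Step 3. The law of $Y$.** Let $L$ be an $N\times3r$ isometry whose range contains $\mathcal U$, $H\mathcal U$ and the range of $M^T$. Put
$$\eta=\sqrt N\,L^TY,\qquad S=(Y^THY-1)/\epsilon.$$
We claim that $(\eta,S)$ has a continuous density $g_N$ with
$$g_N(\eta,S)\le Ce^{-c(|\eta|+|S|)},\qquad\sup|g_N-g|\to0.\tag{A7}$$
Under $g$, the matrix $\eta$ is standard Gaussian and $S$ is an independent GOE matrix with $\frac12\operatorname{tr}S\sim N(0,1)$.

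To prove this, let $G$ be a standard Gaussian $N\times2$ matrix and consider
$$\Xi=\Big(L^TG,\ \frac{G^TG-N}{\sqrt N},\ \frac{G^T(H-1)G}{\sqrt{\beta N}}\Big).$$
Conditioning the middle component to vanish gives the law of $(\eta,S)$. The characteristic function of $\Xi$ at $(u,b_1,b_2)$ has modulus
$$\det(1+4T^2)^{-1/4}\,e^{-\frac12\langle Lu,(1+4T^2)^{-1}Lu\rangle},\qquad T=\frac{1\otimes b_1+\beta^{-1/2}(H-1)\otimes b_2}{\sqrt N}.$$
Here $\operatorname{tr}T^2=(1+o(1))|b|^2$ and $\|T\|^2\le C|b|^2/N$. So the modulus is at most $(1+c|b|^2/N)^{-cN}e^{-c|u|^2/(1+|b|^2)}$.

The characteristic function converges pointwise to the Gaussian one. By Fourier inversion, the densities of $\Xi$ converge uniformly and are uniformly Lipschitz. Bernstein's inequality gives uniform exponential tails, and the Lipschitz bound turns these into a pointwise exponential bound. Dividing by the density of the middle component at zero proves (A7).

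Put $D=X-Y$. Then $DZ=MX$ and $DZ-MD=MY$, so $D$ has columns in $\mathcal U$ and is linear in $\eta$. Moreover
$$X^THX=1+\epsilon(S+\mathcal C),\qquad\mathcal C=\frac{D^THD+D^THY+Y^THD}{\epsilon},$$
and $\mathcal C$ depends only on $(\eta,Z)$. Write $\Sigma=1+\epsilon\Sigma'$. The measure $d\Sigma\;\mathbb E_Y[\delta(\cdot)\,\cdot\,]$ in (A6) then becomes
$$g_N(\eta,\Sigma'-\mathcal C)\,d\eta\,d\Sigma'.$$
We will only use bounds on $\mathcal W$ in terms of $(\eta,S,Z)$.

**Step 4. Irregular planes.** Call a configuration *regular* if $|\eta|+|S|\le\ell$. Put $w(Z)=\prod_{j=1}^2\prod_i(1+\theta_i(z_j))^{1/2}$. For $\rho\ge1$ we have
$$\int_{\|AD\|\le\rho\sqrt\epsilon}e^{-c|\eta|}\,d\eta\le\frac{C\rho^{2r}}{w(Z)}.\tag{A8}$$
Indeed, let $\mathcal L$ be the linear map $\eta\mapsto AD/\sqrt\epsilon$. The integral is at most $C\rho^{2r}\det(1+\mathcal L^*\mathcal L)^{-1/2}$. In a unitary basis that makes $Z$ triangular, $\mathcal L$ is block triangular. Its diagonal blocks are $\mathcal L_{z_1}$ and $\mathcal L_{z_2}$, where
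$$\mathcal L_z=A\mathcal M(z)L/\sqrt{N\epsilon}$$
has squared singular values $\theta_i(z)$. Triangularity gives $\det(1+\mathcal L^*\mathcal L)\ge w(Z)^2$, which proves (A8).

Next consider
$$\mathcal D(z)=\mathbb E\big[\,|\det(z-W/\Pi)|^2\ \big|\ OAX=YZ\big].$$
Let $\hat X=X(X^TX)^{-1/2}$, and let $Q$ be an orthonormal basis of $(H\Pi)^\perp$. Then
$$\det(z-W/\Pi)=\frac{\det[\hat X,(B-OA)Q]}{\det[\hat X,Q]},\qquad\det[\hat X,Q]^2=\frac{\det(\hat X^TH\hat X)^2}{\det(\hat X^TH^2\hat X)}\ge N^{-C}.\tag{A9}$$
The range of $AQ$ is $(A\Pi)^\perp$. Under the conditioning, $O$ maps it onto $Y^\perp$ as a Haar isometry.

For any $X_1$ with $\|X_1-Y\|\le1/4$, let $\mathcal Q$ be the projection onto $Y^\perp$ along the range of $X_1$. Formula (A1) with $n=N-2$ gives
$$\mathbb E\,|\det[X_1,(B-OA)Q]|^2=\det(Y^TX_1)^2\,(N-1)\int_0^\infty\frac{\det Q^T(B^*\mathcal Q^T\mathcal QB+sH)Q}{(1+s)^N}\,ds.\tag{A10}$$
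By (A2) and (A3) this is at most $N^C|z|^{2N}$. Write each column of $\hat X$ as $4(y_i+\hat x_i/4)-4y_i$. This expresses the numerator in (A9) through four determinants of the form (A10). Hence $\mathcal D(z)\le N^C|z|^{2N}$. By Cauchy–Schwarz and (A5), $\mathcal W\le N^Cw(Z)$.

Finally, $X=A^{-1}O^TYZ$ and $WX=XZ$ give $YZ=OAWA^{-1}O^TY$. So $\|Z\|$ and $\|D\|$ are at most $N^C$. By (A7) and (A8), irregular configurations contribute at most $N^Ce^{-c\ell}\to0$ to (A6).

**Step 5. The weight of a regular plane.** For a regular configuration, $\|D^THY\|\le C\|D\|\ell/\sqrt N$, because $HD$ has columns in the range of $L$. With (H3) this gives $\Sigma\ge1-C\epsilon\ell+\frac12D^THD$. Since $\det\Sigma=|z_1z_2|^2\le(1+\epsilon\ell)^2$, we conclude that
$$\|D\|^2+\|MX\|^2+\|\Sigma-1\|\le C\epsilon\ell,\qquad\mathcal C=D^THD/\epsilon+o(1).\tag{A11}$$
We now prove that, uniformly over regular configurations and $z$ in the window,
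$$\mathcal D(z)=(1+o(1))\,\epsilon^{-1}|\det B|^2\,q_{\theta(z)}(\tau(z)).\tag{A12}$$

Use (A10) with $X_1=\hat X$, and put $P_\perp=1-\hat X\hat X^T$. Then $P_\perp\le\mathcal Q^T\mathcal Q\le(1+o(1))P_\perp$, and $\mathcal Q^T\mathcal Q-P_\perp$ has rank at most two. So replacing $\mathcal Q^T\mathcal Q$ by $P_\perp$ costs a factor $1+o(1)$.

Put $\Gamma=B^*B+sH$, $U=H\hat X$ and $U'=B^*\hat X$. Two Schur complements give
$$\det(U^TU)\,\det Q^T(B^*P_\perp B+sH)Q=\chi(s)\det\Gamma,$$
$$\chi(s)=\det\begin{pmatrix}1-U'^*\Gamma^{-1}U'&-U'^*\Gamma^{-1}U\\-U^T\Gamma^{-1}U'&-U^T\Gamma^{-1}U\end{pmatrix}.$$
Since $\hat X^TH\hat X$ and $Y^T\hat X$ are $1+o(1)$, we obtain
$$\mathcal D(z)=(1+o(1))\,N\int_0^\infty\chi(s)\,\frac{\det\Gamma}{(1+s)^N}\,ds.\tag{A13}$$
The range $s\ge\epsilon\ell$ is negligible relative to (A12), by (A2)–(A5). Let $s\le\epsilon\ell$.

*The factor $\chi$.* For a unit vector $x$ in the complexification of $\Pi$, the function $|x-By|^2+s|Ay|^2$ is minimal at $y_*=\Gamma^{-1}B^*x$. Its minimum is $x^*(1-B\Gamma^{-1}B^*)x$, and its excess over the minimum is $(y-y_*)^*\Gamma(y-y_*)$. At $y=x/z$ its value is $(|Mx|^2+s|Ax|^2)/|z|^2\le C\epsilon\ell$. Therefore
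$$\|1-U'^*\Gamma^{-1}U'\|\le C\epsilon\ell,\qquad\|\Gamma^{1/2}(\Gamma^{-1}U'-\hat X/z)\|^2\le C\epsilon\ell.$$

Let $P_{\mathcal U}$ be the orthogonal projection onto $\mathcal U$. From $(1-P_{\mathcal U})B=z(1-P_{\mathcal U})$ and (H3) we get $\Gamma\ge c(1-P_{\mathcal U}+sP_{\mathcal U})$. Also $\|P_{\mathcal U}U\|^2\le C\epsilon\ell$ by (A11). Hence $\|U^T\Gamma^{-1}U\|\le C(1+\epsilon\ell/s)$.

Put $\kappa=\epsilon\ell(1+\epsilon\ell/s)$. The product of the norms of the two diagonal blocks of $\chi$ is $O(\kappa)$. By Cauchy–Schwarz, $U^T\Gamma^{-1}U'=\hat X^TH\hat X/z+O(\sqrt\kappa)$. It follows that
$$\chi=1+o(1)\ \text{ for }s\ge N^{-3/4},\qquad\chi\le\ell^C\ \text{ for }s\ge N^{-1}.$$

*The factor $\det\Gamma$.* Put $E=A\mathcal M(z)$ and $s'=s/|z|^2$. Then
$$\det\Gamma=|\det B|^2\det\big(1+s'(A+E)^*(A+E)\big).$$
The cross term $s'(A^TE+E^*A)$ has rank at most $2r$ and lies between $\pm K\sqrt{s'}\,(1+s'E^*E)$. Dropping it costs a factor $1+o(1)$. As $E$ has rank $r$, the remaining determinant is $(1+o(1))\det(1+s'H)\prod_i(1+s\,s_i(E)^2)$. Set $a=N\epsilon s$ and expand $\log\det(1+s'H)$ to second order using (H2). This gives
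$$\frac{\det\Gamma}{(1+s)^N}=(1+o(1))\,|\det B|^2\,e^{-\tau a-a^2/2}\prod_i(1+a\theta_i).$$

Since $N\,ds=da/\epsilon$, the range $N^{-3/4}\le s\le\epsilon\ell$ in (A13) yields the right side of (A12). The range $s\le N^{-3/4}$ contributes at most $N^{1/4}\ell^C|\det B|^2\prod_i(1+\theta_i)$. For $s\le1/N$ this uses that $\chi\det\Gamma$ increases with $s$ and that $(1+s)^N\le e$. By (A4) this contribution is negligible, and (A12) is proved.

**Step 6. Real eigenvalues and exceptional angles.** By (A12), (A4) and Cauchy–Schwarz, a regular plane has $\mathcal W\le C\epsilon^{-1}w(Z)$. By (A11) we also have $|\Sigma'|\le C\ell$ and $\|AD\|\le C\sqrt{\epsilon\ell}$. So (A8) shows that, for bounded $\Phi$, each $\Omega$ contributes at most $\ell^C/\epsilon$ to the regular part of (A6).

If $k$ real eigenvalues lie in the window, they span $\binom k2$ invariant planes. Thus $\mathbb E\binom k2\le\ell^C/\epsilon$, and $\mathbb Ek\le N^{1/4}\ell^C=o(1/\epsilon)$. We may discard the real eigenvalues.

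For a non-real pair, $\Omega$ is a rotation by an angle $\phi$, and $d\Omega=d\phi/4\pi$. Let $\mathcal G_z$ be the graph of $\mathcal L_z$, a subspace of $\mathbb C^{3r}\oplus A\mathcal U_{\mathbb C}$. Its Plücker coordinates are the minors of $\mathcal L_z$. After clearing denominators they form a vector polynomial $\omega(z)$ of degree at most $r^2$. Normalize it by $\max_{|z|=1}|\omega|=1$, so that $|\omega'|\le C$ on $|z|\le2$.

Call $\phi$ *exceptional* if $|\sin\phi|\le N^{-1/8}$ or $|\omega(e^{i\phi})|\le N^{-1/8}$. By the Remez inequality these angles have measure at most $CN^{-c}$. They therefore contribute $o(1/\epsilon)$.

**Step 7. The main term.** Fix a non-exceptional $\phi$ and let $|\Sigma'|\le C\ell$. Then $Z$ has a non-real eigenvalue $z=e^{i\phi}+O(\epsilon\ell)$, with unit eigenvector $e=e_0+O(N^{-1/3})$, where $e_0=(1,-i)^T/\sqrt2$. Moreover $\tau(z)=\frac12\operatorname{tr}\Sigma'+O(\epsilon\ell^2)$, and $\mathcal G_z$ is within $O(N^{-1/3})$ of $\mathcal G_{e^{i\phi}}$.

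Use $y=\eta e\in\mathbb C^{3r}$ as the variable of integration, and put $\zeta=ADe/\sqrt\epsilon=\mathcal L_zy$. Replacing $e$ by $e_0$ changes the Jacobian by a factor $1+o(1)$. With $e_0$, a standard real Gaussian $\eta$ becomes a standard complex Gaussian $y$. By (A11), $\mathcal C=\mathcal C_0(\zeta)+o(1)$. Here $\mathcal C_0(\zeta)=\hat D^T\hat D$ for the real matrix $\hat D$ with $\hat De_0=\zeta$. In particular $\frac12\operatorname{tr}\mathcal C_0(\zeta)=|\zeta|^2$.

By (A12), $\mathcal W=(1+o(1))\epsilon^{-1}q_{\theta(z)}(\tau(z))$. Split $q_\theta\,dy$ as
$$\frac{q_\theta}{\prod_i(1+\theta_i)}\cdot\prod_i(1+\theta_i)\,dy.$$
The second factor is surface measure on the graph $\mathcal G_z$. The first is Lipschitz in $\tau$ and in the numbers $(1+\theta_i)^{-1}$, which are squared cosines of the principal angles between $\mathcal G_z$ and $\mathbb C^{3r}$. By (A4) it is at least $c\ell^{-r-1}$.

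A unitary map within $O(N^{-1/3})$ of the identity carries $\mathcal G_{e^{i\phi}}$ to $\mathcal G_z$. We may therefore replace $\mathcal G_z$ by $\mathcal G_{e^{i\phi}}$, at the cost of a factor $1+o(1)$ and of $o(1)$ shifts in the arguments of $g_N$ and $F$.

The new graph does not depend on $\Sigma'$, so we can substitute $\Sigma'=\tilde S+\mathcal C_0(\zeta)$. Let $\theta=\theta(e^{i\phi})$ and $\zeta=\mathcal L_{e^{i\phi}}y$. The contribution of the eigenvalue $z$ at the angle $\phi$ becomes
$$\frac1\epsilon\int(1+o(1))\,g_N\big(y+o(1),\tilde S+o(1)\big)\,q_\theta(\tilde\tau)\,F\big(\tilde\tau+o(1),\phi+o(1)\big)\,dy\,d\tilde S,\qquad\tilde\tau=\tfrac12\operatorname{tr}\tilde S+|\zeta|^2.\tag{A14}$$
The domain is that of regular configurations in the window. For large $N$ it contains any given bounded set of $(y,\zeta,\tilde S)$ on which $F\ne0$.

It remains to control the tails uniformly in $\theta$. Put $\nu=1+|\zeta|^2$. For $\tilde\tau\ge-\tau_0-1$ we have $\nu\le C(1+\tilde\tau_+)(1+|\tilde S|)$, so (A4) gives
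$$q_\theta(\tilde\tau)\le C(1+|\tilde S|)^{r+1}\,\nu^{-1}\prod_i(1+\theta_i/\nu).$$
On the other hand,
$$\int_{\nu\le2^{k+1}}e^{-c|y|}\,dy\le C\prod_i(1+2^{-k}\theta_i)^{-1}.$$
By (A7), the shell $2^k\le\nu<2^{k+1}$ contributes at most $C2^{-k}$ to the integral in (A14). Its part with $|y|+|\tilde S|\ge b$ contributes at most $C2^{-k}e^{-cb}$. The same bounds hold with $g$ in place of $g_N$.

We may therefore replace $g_N$ by $g$ and drop all the $o(1)$ terms and the restriction on the domain. Under $g$, the variable $\tilde\tau$ has the law of $\xi+\sum_i\theta_i\mathcal E_i$. Thus (A14) equals
$$\epsilon^{-1}\Big(\int F(\tau,\phi)\,p_\theta(\tau)\,q_\theta(\tau)\,d\tau+o(1)\Big).$$
Each plane carries the two eigenvalues $z$ and $\bar z$, and $\theta(\bar z)=\theta(z)$. So the measure $d\phi/4\pi$ on planes becomes $d\phi/2\pi$ on eigenvalues. This is (7). ∎
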